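\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand*{\E}{\mathcal E}
\newcommand*{\F}{\mathcal F}
\newcommand*{\G}{\mathcal G}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\K}{\mathcal K}
\newcommand*{\W}{\mathcal W}
\newcommand*{\Toep}{\mathcal T}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\T}{\mathbb T}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiterX{\braket}[2]{\langle}{\rangle}{#1\,\delimsize\vert\,\mathopen{}#2}

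\begin{document}

\title{A Wold decomposition for partial product systems over~$\N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Meyer and Mukherjee that the
  Fock representation of a partial product system over~$\N$ is
  universal.  It applies a Wold decomposition to the tensor product of
  a representation with the unilateral shift.  The Wold decomposition
  also yields their description of the gauge-invariant ideals in the
  Toeplitz algebra.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Pimsner~\cite{Pimsner} showed that the creation operators on the Fock
module of a $\Cst$-correspondence generate the universal
$\Cst$-algebra for its representations; see also
\cite{Fowler-Raeburn,Katsura}.  Meyer and Mukherjee~\cite{MM} extended
this to partial product systems, whose multiplication maps are
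isometric but need not be surjective, or even adjointable.  The
positive half of a Fell bundle over~$\Z$ is an example.  This article
proves their theorem by elementary Hilbert space geometry.

We recall the setting.  A \emph{weak partial product system} over
$\N=\{0,1,2,\dotsc\}$ is a sequence of correspondences~$\E_n$ over a
$\Cst$-algebra $A=\E_0$ with isometric bimodule maps
$\E_n\otimes_A\E_m\to\E_{n+m}$, $x\otimes y\mapsto xy$.  This product
must be associative and must be the module action when $n=0$ or $m=0$.
No action of~$A$ is assumed nondegenerate.  A product of sets of
operators or vectors stands for the closed linear span of the products
of their elements.

\begin{definition}[{\cite[Definition~1.1]{MM}}]
  A \emph{representation} $\omega$ in a $\Cst$-algebra~$B$ is a
  sequence of linear maps $\omega_n\colon\E_n\to B$ with
  \begin{enumerate}[label=\textup{(R\arabic*)}]
  \item \label{R1} $\omega_n(x)\omega_m(y)=\omega_{n+m}(xy)$ for
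    $x\in\E_n$, $y\in\E_m$;
  \item \label{R2} $\omega_n(x)^*\omega_n(y)=\omega_0(\braket{x}{y})$
    for $x,y\in\E_n$;
  \item \label{R3}
    $\omega_n(\E_n)^*\omega_m(\E_m)\subseteq\omega_{m-n}(\E_{m-n})B$
    for $m>n>0$;
  \item \label{R4}
    $\omega_n(\E_n)^*\omega_m(\E_m)\subseteq\omega_{n-m}(\E_{n-m})^*B$
    for $n>m>0$.
  \end{enumerate}
\end{definition}

The map~$\omega_0$ is multiplicative and positive, hence a
$^*$-homomorphism.  So~\ref{R3} holds for $n=0$ as well, by~\ref{R1}.

Let $\F\defeq\bigoplus_{n\in\N}\E_n$ be the Fock module.  For
$x\in\E_n$, let $S_n(x)$ be the operator $y\mapsto xy$ on~$\F$.  The
system is a \emph{partial product system} if these operators are
adjointable and form a representation~$S$ in $\Bound(\F)$, the
\emph{Fock representation}.  We fix a partial product system from now
on.

\begin{theorem}[{\cite[Theorem~1.5]{MM}}]
  \label{the:main}
  The subspaces $S_n(\E_n)S_m(\E_m)^*$ for $n,m\in\N$ densely span a
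  $\Cst$-subalgebra $\Toep\subseteq\Bound(\F)$, and $S$ is a
  representation in~$\Toep$.  Every representation~$\omega$ in a
  $\Cst$-algebra~$B$ has the form $\omega_n=\varrho\circ S_n$,
  $n\in\N$, for a unique $^*$-homomorphism $\varrho\colon\Toep\to B$.
\end{theorem}

Let $s$ be the unilateral shift and put
$\omega'_n(x)\defeq\omega_n(x)\otimes s^n$.  We get the universal
property from the two inequalities
\begin{equation}
  \label{eq:main}
  \norm{p(\omega)}\le\norm{p(\omega')}\le\norm{p(S)}
\end{equation}
for $^*$-polynomials~$p$ in the elements of the~$\E_n$.  The first
holds because $s$ has almost invariant vectors.  The second holds
because the Wold decomposition shows that $\omega'$ is induced
from~$S$.

The proof in~\cite{MM} builds an abstract universal $\Cst$-algebra
with a gauge action and reduces to its fixed-point algebra through a
faithful conditional expectation.  It then represents the compact
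operators on each~$\E_n$, writes the fixed-point algebra as an
inductive limit of finite sums of their images, and proves injectivity
on each sum recursively.  For a single correspondence, the short proof
of the gauge-invariant uniqueness theorem by
Kakariadis~\cite{Kakariadis}, on which Frei~\cite{Frei} builds, has
the same outline.  Our proof of Theorem~\ref{the:main} needs none of
these steps.  It takes up Sections \ref{sec:Wold}
and~\ref{sec:Toeplitz}.

Section~\ref{sec:ideals} is a second application of the Wold
decomposition.  We reprove \cite[Theorem~5.3]{MM}, which writes each
gauge-invariant ideal in~$\Toep$ as the intersection of two explicit
ideals.  The further results of~\cite{MM} are not treated here.

The tools are old ones.  Coburn~\cite{Coburn} used the Wold
decomposition to analyse the $\Cst$-algebra of an isometry.  Muhly and
Solel~\cite{Muhly-Solel} proved a Wold decomposition for a single
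correspondence, and Proposition~\ref{pro:Wold} adapts it to partial
product systems.  Other versions appear in
\cite{Skalski-Zacharias,Viselter}.  The inequalities~\eqref{eq:main}
are modelled on the standard proof, by Fell's absorption principle and
F\o lner sets, that the full and reduced $\Cst$-algebras of an amenable
group agree; see \cite[Sections 2.5--2.6]{Brown-Ozawa}.  There are
absorption principles for Fell bundles \cite[Chapter~18]{Exel} and
semigroups~\cite{Katsoulis}, and Popescu's Poisson
transforms~\cite{Popescu} give a related spatial approach to row
isometries.  For a single correspondence, the combination of tools
used here may well be known to experts.  Our observation is that
\ref{R3} supplies the orthogonality that makes it work for all partial
product systems.

\section{Representations and their Wold decomposition}
\label{sec:Wold}

In this section, we split off from a representation on a Hilbert space
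a part induced from the Fock representation.

Recall that a Hilbert $A$-module~$\G$ and a $^*$-representation of~$A$
on a Hilbert space~$\K$ give a Hilbert space $\G\otimes_A\K$ with
$\braket{x\otimes h}{y\otimes k}=\braket{h}{\braket{x}{y}k}$, and that
$X\mapsto X\otimes1$ is a $^*$-homomorphism
$\Bound(\G)\to\Bound(\G\otimes_A\K)$; see \cite[Chapter~4]{Lance}.

Let $\omega$ be a representation in $B\subseteq\Bound(\Hils)$ for a
Hilbert space~$\Hils$.  The subspaces $\omega_n(\E_n)\Hils$ need not
decrease with~$n$, so we work with their tails.  Let
\[
  \Hils_n\defeq\overline{\sum_{m\ge n}\omega_m(\E_m)\Hils},\qquad
  \Hils_\infty\defeq\bigcap_{n\in\N}\Hils_n,\qquad
  \W\defeq\Hils_1^\perp.
\]
Condition~\ref{R1} gives $\omega_k(\E_k)\Hils_n\subseteq\Hils_{n+k}$.
So $\Hils_\infty$ is invariant under every $\omega_k(x)$.  Moreover,
$\Hils_1$ is invariant under the $^*$-algebra $\omega_0(A)$, and hence
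so is~$\W$.

\begin{proposition}[Wold decomposition]
  \label{pro:Wold}
  There is a unitary
  $\Hils\cong(\F\otimes_A\W)\oplus\Hils_\infty\oplus\Hils_0^\perp$
  under which
  \[
    \omega_n(x)=(S_n(x)\otimes1)\oplus\omega_n(x)|_{\Hils_\infty}\oplus0
    \qquad\text{for all }n\in\N,\ x\in\E_n.
  \]
\end{proposition}

\begin{proof}
  For each $n\in\N$, we have
  \[
    \Hils_n=\omega_n(\E_n)\W\oplus\Hils_{n+1}.
  \]
  Indeed, the two summands are orthogonal because
  $\omega_n(\E_n)^*\Hils_{n+1}\subseteq\Hils_1$ by~\ref{R3}.  They
  span~$\Hils_n$ because $\Hils=\W\oplus\Hils_1$ and
  $\omega_n(\E_n)\Hils_1\subseteq\Hils_{n+1}$.  Therefore,
  \[
    \Hils=\Bigl(\bigoplus_{n\in\N}\omega_n(\E_n)\W\Bigr)
    \oplus\Hils_\infty\oplus\Hils_0^\perp.
  \]
  By~\ref{R2}, the maps $y\otimes w\mapsto\omega_m(y)w$ for
  $y\in\E_m$, $w\in\W$ define a unitary from
  $\F\otimes_A\W=\bigoplus_m\E_m\otimes_A\W$ onto the first summand.
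  It intertwines $S_n(x)\otimes1$ and $\omega_n(x)$ by~\ref{R1}.  The
  second summand is invariant under $\omega_n(x)$.  If
  $h\in\Hils_0^\perp$, then
  $\norm{\omega_n(x)h}^2=\braket{h}{\omega_0(\braket{x}{x})h}=0$.
\end{proof}

\section{The Toeplitz algebra and its universal property}
\label{sec:Toeplitz}

We now prove Theorem~\ref{the:main}.  Its first assertion rests on the
following identity.  The argument for it is taken from
\cite[Proposition~3.1]{MM}.

\begin{lemma}
  \label{lem:order}
  If $m\ge n$, $x\in\E_n$ and $y\in\E_m$, then
  $S_n(x)^*S_m(y)=S_{m-n}(S_n(x)^*y)$.
\end{lemma}

\begin{proof}
  Since $S_n(x)$ raises degrees by~$n$, the vector $S_n(x)^*y$ lies
  in~$\E_{m-n}$.  Let $D$ be the left side minus the right side.  For
  $z\in\E_{m-n}$, conditions \ref{R1} and~\ref{R2} give
  \[
    S_{m-n}(z)^*D
    =S_0\bigl(\braket{xz}{y}-\braket{z}{S_n(x)^*y}\bigr)=0.
  \]
  But $D\in S_{m-n}(\E_{m-n})\Bound(\F)$ by~\ref{R3}, or by~\ref{R2}
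  if $m=n$.  So $D^*D=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}}]
  By Lemma~\ref{lem:order}, its adjoint and~\ref{R1}, a product of two
  operators of the form $S_n(x)S_m(y)^*$ has this form again.  So
  their closed linear span~$\Toep$ is a $\Cst$-algebra.  It contains
  $S_n(x)=\lim S_n(x)S_0(e_\lambda)^*$, where $(e_\lambda)$ is an
  approximate unit of~$A$.  Hence it is generated by the
  operators~$S_n(x)$.  Since $X\in X\Toep$ for all $X\in\Toep$, the
  lemma and its adjoint also give \ref{R3} and~\ref{R4} with
  $B=\Toep$.  So $S$ is a representation in~$\Toep$.

  Let $\omega$ be a representation in~$B$, and embed
  $B\subseteq\Bound(\Hils)$.  Let $p$ be a noncommutative
  $^*$-polynomial without constant term in variables
  $x\in\bigsqcup_n\E_n$.  Write $p(\omega)$ for the result of
  substituting $\omega_n(x)$ for $x\in\E_n$.  It suffices to
  prove~\eqref{eq:main}.  For then $p(S)\mapsto p(\omega)$ is a well
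  defined, contractive $^*$-homomorphism on a dense $^*$-subalgebra
  of~$\Toep$, and its continuous extension is the unique
  $\varrho\colon\Toep\to B$ with $\omega_n=\varrho\circ S_n$ for
  all~$n$.

  Let $s\delta_j\defeq\delta_{j+1}$ on $\ell^2(\N)$.  The maps
  $\omega'_n(x)\defeq\omega_n(x)\otimes s^n$ form a representation in
  $\Bound(\Hils\otimes\ell^2(\N))$ because $(s^n)^*s^m$ is $s^{m-n}$
  for $m\ge n$ and $(s^{n-m})^*$ for $m\le n$.  Its $n$th tail lies in
  $\Hils\otimes s^n\ell^2(\N)$, so the intersection of its tails is
  zero.  By Proposition~\ref{pro:Wold}, $\omega'$ is unitarily
  equivalent to $(S\otimes1)\oplus0$.  Hence
  \[
    \norm{p(\omega')}=\norm{p(S)\otimes1}\le\norm{p(S)}.
  \]

  The unit vectors $\xi_k\defeq k^{-1/2}(\delta_1+\dotsb+\delta_k)$
  satisfy $\norm{s\xi_k-\xi_k}=\norm{s^*\xi_k-\xi_k}=\sqrt{2/k}$.  Let
  $v_k$ be the isometry $h\mapsto h\otimes\xi_k$.  If $p$ is a
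  monomial, then $p(\omega')=p(\omega)\otimes t$ for a word~$t$ in $s$
  and~$s^*$, and so
  \[
    v_k^*\,p(\omega')\,v_k=\braket{\xi_k}{t\xi_k}\,p(\omega)
    \longrightarrow p(\omega)
  \]
  in norm.  By linearity, $v_k^*p(\omega')v_k\to p(\omega)$ for
  every~$p$.  Thus $\norm{p(\omega)}\le\norm{p(\omega')}$.
\end{proof}

\section{Gauge-invariant ideals}
\label{sec:ideals}

In this section, we apply Proposition~\ref{pro:Wold} to~$\omega$
itself in order to describe the gauge-invariant ideals in~$\Toep$.
For a single correspondence, they were classified by
Katsura~\cite{Katsura:ideals}.  We begin with the notation
of~\cite{MM}.

For $z\in\T$, conjugation by the unitary $\bigoplus_n z^n$ on~$\F$
gives an automorphism~$\alpha_z$ of~$\Toep$ with
$\alpha_z(S_n(x))=z^nS_n(x)$.  This continuous action of~$\T$ is the
\emph{gauge action}.  Let $\Toep_0$ be the closed linear span of the
subspaces $S_n(\E_n)S_n(\E_n)^*$.  Each $X\in\Toep_0$ is block
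diagonal, with blocks $X_n\in\Bound(\E_n)$.

Let $I$ be an ideal in~$A$ and $\G$ a Hilbert $A$-module.  For
$X\in\Bound(\G)$, let $\norm{X}_I$ be the norm of the induced operator
on $\G/\G I$.  If $A$ acts on a Hilbert space~$\K$ with kernel~$I$,
then
\begin{equation}
  \label{eq:induced_norm}
  \norm{X\otimes1_\K}=\norm{X}_I.
\end{equation}
Indeed, the two $^*$-homomorphisms involved have the same kernel,
which consists of those~$X$ with $\braket{Xy}{Xy}\in I$ for all
$y\in\G$.

Let $V(I)\defeq\{X\in\Toep:\norm{X}_I=0\}$.  Let $L(I)$ consist of
those $X\in\Toep$ that act on $\F/\F I=\bigoplus_n\E_n/\E_nI$ as a
norm limit of block matrices with finitely many non-zero entries.
Both are gauge-invariant ideals; for~$L(I)$, note that multiplication
by $S_n(x)$ or $S_n(x)^*$ on either side preserves finite block
matrices.

Given a representation~$\omega$ in~$B$, let $R$ be the closed right
ideal spanned by $\omega_n(\E_n)B$ for $n\ge1$.  The \emph{covariance
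ideal} of~$\omega$ is
\[
  J\defeq\{a\in A:\omega_0(a)B\subseteq R\}=\omega_0^{-1}(R).
\]

\begin{theorem}[{\cite[Theorem~5.3]{MM}}]
  \label{the:ideals}
  For a gauge-invariant ideal $H\subseteq\Toep$, let $\omega$ be the
  image of~$S$ in $\Toep/H$.  Then $H=V(J)\cap L(I)$, where
  $I=\ker\omega_0$ and $J$ is the covariance ideal of~$\omega$.
\end{theorem}

We prepare the proof with two lemmas.  In both, $\omega$ is a
representation in any $\Cst$-algebra~$B$, with $I=\ker\omega_0$,
covariance ideal~$J$ and associated $^*$-homomorphism
$\varrho\colon\Toep\to B$.  We let $B$ act on~$\Hils$ by its universal
representation, so that every state of~$B$ is a vector state.  The
first lemma concerns the action of~$A$ on~$\W$, which also governs the
uniqueness theorem of Fowler and Raeburn
\cite[Theorem~2.1]{Fowler-Raeburn}.

\begin{lemma}
  \label{lem:J}
  The kernel of the action of~$A$ on~$\W$ is~$J$.
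\end{lemma}

\begin{proof}
  We have $R\Hils=\Hils_1$.  So $a\in J$ implies
  $\omega_0(a)\W\subseteq\W\cap\Hils_1=0$.  Conversely, if
  $\omega_0(a)\W=0$, then $\omega_0(a)\Hils\subseteq\Hils_1=R\Hils$.
  Like any closed right ideal, $R$ contains a bounded net
  $(e_\lambda)$ with $e_\lambda r\to r$ for all $r\in R$; see
  \cite[Theorem~3.1.2]{Murphy}.  The net $e_\lambda\omega_0(a)$ in~$R$
  converges to $\omega_0(a)$ strongly on~$\Hils$, hence on every
  state, hence weakly in~$B$.  By the Hahn--Banach Theorem,
  $\omega_0(a)\in R$.
\end{proof}

\begin{lemma}
  \label{lem:norm}
  If $X\in\Toep_0$, then
  $\norm{\varrho(X)}=\max\bigl\{\norm{X}_J,\ \limsup_n\norm{X_n}_I\bigr\}$.
\end{lemma}

\begin{proof}
  Both sides are continuous in~$X$.  So we may assume that $X$ is a
  finite sum of terms $S_k(x)S_k(y)^*$, say with $k\le N$.
  Proposition~\ref{pro:Wold}, Lemma~\ref{lem:J}
  and~\eqref{eq:induced_norm} give
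  $\norm{\varrho(X)}=\max\{\norm{X}_J,\norm{\varrho(X)|_{\Hils_\infty}}\}$.
  It remains to show that
  \[
    \norm{\varrho(X)|_{\Hils_\infty}}
    \le\limsup_n\norm{X_n}_I\le\norm{\varrho(X)}.
  \]
  Let $n\ge N$.  Lemma~\ref{lem:order} and~\ref{R1} give
  $XS_n(z)=S_n(X_nz)$ for $z\in\E_n$, and likewise for~$X^*$.  So the
  subspace $\omega_n(\E_n)\Hils\cong\E_n\otimes_A\Hils$ reduces
  $\varrho(X)$, which acts on it as $X_n\otimes1$.  This restriction
  has norm $\norm{X_n}_I$ by~\eqref{eq:induced_norm}, and the second
  inequality follows.

  Now let $M\ge N$ and $c\defeq\sup_{n\ge M}\norm{X_n}_I$.  The
  reducing subspaces above for $n\ge M$ all lie in the spectral
  subspace of $\lvert\varrho(X)\rvert$ for $[0,c]$.  Hence so does
  their closed span $\Hils_M\supseteq\Hils_\infty$.  Thus
  $\norm{\varrho(X)|_{\Hils_\infty}}\le c$.  Letting $M\to\infty$
  gives the first inequality.
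\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:ideals}}]
  An element $X\in\Toep_0$, being block diagonal, lies in $L(I)$ if
  and only if $\norm{X_n}_I\to0$.  So Lemma~\ref{lem:norm} for
  $B=\Toep/H$ shows that $H$ and $V(J)\cap L(I)$ have the same
  intersection with~$\Toep_0$.

  This intersection determines a gauge-invariant ideal~$H'$, by the
  usual averaging argument.  Namely, for $X\in\Toep$, the element
  $Y\defeq\int_\T\alpha_z(X^*X)\,\mathrm dz$ lies in~$\Toep_0$ because
  averaging kills $S_n(x)S_m(y)^*$ for $n\ne m$.  If $X\in H'$, then
  $Y\in H'$.  Conversely, if $Y\in H'$, then the continuous, positive
  integrand vanishes modulo~$H'$, and so $X\in H'$.
\end{proof}

\end{document}
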